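\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\DCF}{\ensuremath{\mathbf{DCF}_0}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\spec}[1]{\operatorname{Spec}(#1)}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfz}{\boldsymbol{0}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Spectra of Differentially Closed Fields]{Degree Spectra of Differentially\\ Closed Fields: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

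\begin{abstract}
Marker and Miller proved that a set of Turing degrees is the spectrum of a
countable differentially closed field of characteristic $0$ if and only if it is the
preimage, under the jump, of the spectrum of an automorphically nontrivial graph.
In particular, such a field has a computable copy whenever it has a low one.
We give a short proof of both directions. The effective algebra reduces to one
lemma on greedy completions of formulas, and a single limit construction serves
for both directions. Graphs are coded by one explicit differential equation,
with no appeal to geometric stability theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The theory \DCF\ of differentially closed fields of characteristic $0$ is decidable,
and Harrington \cite{H74} showed that its prime model has a computable copy.
Its other countable models can be complicated, since Hrushovski and Sokolovi\'c
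found a way to code any graph into one of them (see \cite{P06}).
Marker and Miller \cite{MM17} determined exactly how hard these models can be to present:
their degree spectra are the sets $\set{\bfd}{\bfd'\in\spec{G}}$, for $G$ an automorphically
nontrivial graph. This article gives a simpler proof of that result, which is stated in
full as Theorem \ref{thm:main}.

The proof in \cite{MM17} has two halves, each with its own approximation argument.
One half makes the Hrushovski--Sokolovi\'c coding effective. It relies on the uniform
definability, strong minimality and orthogonality of Manin kernels, on Rosenlicht's
set of indiscernibles, and on Harrington's theorem. The other half is a long
priority construction, organized around minimal differential polynomials, which turns a low
model into a computable one.

The closest later work concerns this second half. Calvert, Frolov, Harizanov, Knight,
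McCoy, Soskova and Vatev \cite{CFH18} derived it from a general finite-injury theorem.
To apply their theorem, one must list the types of \DCF\ computably, label tuples by
their types using one jump, and complete formulas effectively to types that are sure to be realized.
They obtained the list by an induction using Blum's axioms. Pillay \cite{P19} obtained it
from the geometric axioms, and he reports a further argument of Marker, which uses
the ascending chain condition and finite injury. Maia \cite{Ma26} has
since given another general theorem on strong jump inversion.

We simplify both halves, in three ways. First, all of these facts about types come from
Lemma \ref{lemma:greedy}, whose proof takes a few lines: completing a formula
in favor of equations gives an isolated type, and completing formulas in favor of
inequations gives all types. No ranks, minimal polynomials or irreducibility tests occur.
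Second, there is only one approximation argument, Theorem \ref{thm:copy}. It is still
of finite-injury kind, but it has a single instruction, which does the
``back'' and the ``forth'' together. Third, the coding uses only the constants and
Picard's case of the sixth Painlev\'e equation. Apart from its classical algebraic
solutions, everything needed about that equation is proved in Section \ref{sec:picard}
by two computations with power series.

Several underlying ideas are inherited. Giving isolated types to the elements left over
from wrong guesses is the idea of \cite{MM17}. That such types can be computed goes back
to \cite{H74}. Labelings are adapted from \cite{CFH18}, where a greedy completion by existential
formulas also appears, for other classes of structures. Coding by the presence or absence of
generic solutions is due to Hrushovski and Sokolovi\'c. The rest of this section states the
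background that we quote.

\subsection{Background in Differential Algebra}
\label{subsec:diffalg}

All differential fields have characteristic $0$ and one derivation $x\mapsto x'$.
The \emph{constants} are the solutions of $x'=0$. We write $F\la B\ra$ for the differential
field generated by $B$ over $F$, and \emph{algebraic over $B$} always means algebraic over
$\Q\la B\ra$ in the sense of field theory. Recall that a derivation extends uniquely to each
algebraic extension. An \emph{equation} is a formula $f=0$, with $f$ a differential
polynomial over $\mathbb{Z}$. The next two theorems can be found in \cite{M06}.

\begin{thm}[Robinson; Blum]
\label{thm:QE}
\DCF\ is complete and decidable, and has effective quantifier elimination.
\end{thm}

\begin{thm}[Ritt--Raudenbush]
\label{thm:basis}
Every set of equations in finitely many variables is equivalent, modulo \DCF,
to one of its finite subsets.
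\end{thm}

\subsection{Background in Model Theory}
\label{subsec:modeltheory}

Unless parameters are mentioned, a \emph{type} is a complete type of \DCF\ over $\emptyset$
in a finite set of variables. The type in no variables is \DCF\ itself.
A computable type is always given by an \emph{index}, which specifies its variables and
a decision procedure. By Theorem \ref{thm:QE}, it is enough to be able to decide which
equations belong to the type.

We use three standard facts about isolation (see \cite[Section 4.2]{M02}).
The type $\tp(\bar a\bar b/B)$ is isolated if and only if both $\tp(\bar a/B)$ and
$\tp(\bar b/B\bar a)$ are. An element algebraic over $B$ has isolated type over $B$.
Finally, call a model \emph{atomic} over a subset $L$ if all its tuples have isolated types
over $L$; then any two countable models atomic over $L$ are isomorphic.
By quantifier elimination, a countable model of \DCF\ atomic over $L$ is therefore
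determined up to isomorphism by the differential field $\Q\la L\ra$.

\subsection{Background in Computable Model Theory}
\label{subsec:CMT}

Structures in this subsection are countably infinite, in computable languages. Graphs
are symmetric and irreflexive. A \emph{copy} of $\M$ is an isomorphic structure with
domain $\omega$, and $\spec{\M}$ is the set of degrees of atomic diagrams of copies of $\M$.
We call $\M$ \emph{automorphically trivial} if it has a finite subset such that every permutation fixing
that subset pointwise is an automorphism. No field of characteristic $0$ is automorphically trivial.
The following general results are used only in Section \ref{sec:spectra}, to phrase
the conclusion in terms of spectra of graphs.

\begin{thm}
\label{thm:general}
Let $\M$ be a structure.
\begin{enumerate}
\item \textup{(Knight \cite{K86})} If $\M$ is automorphically trivial, then $\spec{\M}$
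is a singleton. Otherwise it consists of all degrees that compute a copy of $\M$.
\item \textup{(Hirschfeldt, Khoussainov, Shore and Slinko \cite{HKSS02})} If $\M$ is
automorphically nontrivial, then some graph has the same spectrum as $\M$.
\item \textup{(Soskova and Soskov \cite{SS09}; Montalb\'an \cite{Mo09})} If $\M$ is
automorphically nontrivial, then some structure has spectrum $\set{\bfc'}{\bfc\in\spec{\M}}$.
\end{enumerate}
\end{thm}

By (1), the structures supplied by (2) and (3) are again automorphically nontrivial.
The two halves of our proof communicate through the following notion.

\begin{defn}
\label{defn:label}
A set $Y\subseteq\omega$ \emph{labels} a countable model $K$ of \DCF\ if there is an enumeration
$x_0,x_1,\ldots$ of $K$, possibly with repetitions, such that $Y$ computes from each
$n$ an index for $\tp(x_0,\ldots,x_n)$.
\end{defn}

\section{Greedy Completions}
\label{sec:greedy}

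Let $q$ be a computable type in variables $V$, and let $V^*\supseteq V$ be finite.
We can decide whether a formula in the variables $V^*$ is consistent with $q$,
by quantifying the new variables existentially and consulting $q$.
Let $\phi$ be such a consistent formula, and list the equations in the variables $V^*$ as
$\varepsilon_0,\varepsilon_1,\ldots$. Starting from $q\cup\{\phi\}$, add either $\varepsilon_i$ or
$\neg\varepsilon_i$ for each $i$ in turn, keeping the set consistent.
The result generates a type in the variables $V^*$. We call this type
\begin{itemize}
\item $q^+[\phi]$, if we choose $\varepsilon_i$ whenever both choices are consistent;
\item $q^-[\phi]$, if we choose $\neg\varepsilon_i$ whenever both choices are consistent.
\end{itemize}
Indices for both types can be computed from $q$, $\phi$ and $V^*$.

\begin{lemma}
\label{lemma:greedy}
Let $q$ and $V^*$ be as above.
\begin{enumerate}
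\item Each $q^+[\phi]$ is generated by $q$ and a single formula. Hence, in any model of \DCF,
every realization $\bar a$ of $q$ extends to a realization of $q^+[\phi]$, whose
type over $\bar a$ is isolated.
\item Every type $r\supseteq q$ in the variables $V^*$ equals $q^-[\phi]$ for some $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An inequation is added only when it follows from what is already present. So $q^+[\phi]$
is generated by $q$, $\phi$ and the added equations, and finitely many of these
suffice by Theorem \ref{thm:basis}.

(2) By Theorem \ref{thm:basis}, some $\phi\in r$ implies all the equations in $r$.
Suppose that the choices made for $q^-[\phi]$ before step $i$ lie in $r$. If $\varepsilon_i\in r$,
then $\phi$ forces us to choose $\varepsilon_i$. Otherwise $\neg\varepsilon_i\in r$,
so $\neg\varepsilon_i$ is a consistent choice, and we make it. By induction, $q^-[\phi]=r$.
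\end{proof}

Taking $q=\DCF$ in (2), we see that every type is computable. Letting $\phi$ and $V^*$ vary,
we get a computable list $p_0,p_1,\ldots$ of indices for all the types.

\section{Picard's Equation}
\label{sec:picard}

In this section and the next we work in an uncountable saturated model $\U$ of \DCF.
Subfields and parameter sets are countable. Fix $t\in\U$ with $t'=1$, and note that $t$ is
transcendental over the constants. For a constant $c\neq0$, let $P_c(x)$ be the
formula saying that $x\notin\{0,c,t\}$ and
\begin{equation}
\label{eq:picard}
2x''=\frac{(x')^2}{x}+\frac{(x')^2}{x-c}+\frac{(x'-1)^2}{x-t}
+\frac{x+t-c-2(2t-c)x'}{t(t-c)}.
\end{equation}
For $c=1$ this is the sixth Painlev\'e equation with parameters $(0,0,0,\frac12)$.
If we put $\tau=t(t-c)$ and $y^2=x(x-c)(x-t)$, then \eqref{eq:picard} is equivalent to
\begin{equation}
\label{eq:fuchs}
\Bigl(\frac{\tau x'}{y}\Bigr)'+\frac{\tau x'}{2(x-t)y}-\frac{y}{2(x-t)^2}=0.
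\end{equation}
To see this, multiply \eqref{eq:fuchs} by $2y/\tau$ and use
$x(x-c)=(x-t)^2+\tau'(x-t)+\tau$.

\begin{thm}[Picard \cite{Pi89}; see {\cite[Section 2]{Mz01}}]
\label{thm:picard}
The $x$-coordinate of every point of finite order $>2$ on the curve $y^2=x(x-1)(x-t)$
satisfies $P_1$.
\end{thm}

The classical reason is that the left side of \eqref{eq:fuchs} equals $(\tau u')'+u/4$
for $u=\int_\infty^x dx/y$, and this operator annihilates the periods, hence also their
rational multiples. Replacing $x$ and $t$ by $x/c$ and $t/c$, and multiplying the derivation by $c$,
turns $P_c$ into $P_1$. Therefore each $P_c$ has infinitely many solutions
algebraic over $\Q(t,c)$.

The solutions of $P_c$ are the $x$-coordinates of the points of a Manin kernel, apart from
its $2$-torsion (see \cite{N15}). The next two lemmas are thus instances of the known
strong minimality and orthogonality of Manin kernels \cite{M00,P06}. We prove them directly,
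by the classical methods of counting poles and differentiating with respect to
initial conditions.

\begin{lemma}
\label{lemma:minimal}
Let $F$ be a differential field containing $t$ and $c$. If a solution $x$ of $P_c$ is not
algebraic over $F$, then $x$ and $x'$ are algebraically independent over $F$.
\end{lemma}

\begin{proof}
We may take $F$ algebraically closed. If the lemma fails, then the differential field $M=F(x,x')$
is a finite extension of $F(x)$. Consider a place of $M/F$, with valuation $v$ and
uniformizer $\pi$, so that $M\subseteq F((\pi))$. On $M$ we have
$(\sum a_i\pi^i)'=\sum a_i'\pi^i+\pi'\sum ia_i\pi^{i-1}$, since both sides define
derivations and these agree on $F(\pi)$. Hence every nonzero $z\in M$ satisfies
\begin{equation}
\label{eq:log}
z'/z=\bigl(v(z)+O(\pi)\bigr)\,\pi'/\pi+O(1).
\end{equation}

Let $z=x-e$ if $x$ takes the value $e\in F$ at this place, and let $z=x$ if $x$ has a pole there.
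Put $m=v(z)\neq0$ and $n=v(z')$. Suppose for the moment that $n<m$ and $n\leq0$.
Then \eqref{eq:log} shows that $\pi'/\pi$ has a pole. Applying \eqref{eq:log}
to both $z$ and $z'$, we find that $zz''/(z')^2$ takes the value $n/m$.
Now multiply \eqref{eq:picard} by $z/(z')^2$ and evaluate at the place.
The left side gives $2n/m$. Each of the first three terms on the right gives $1$ if its
denominator has a zero or a pole, and $0$ otherwise. The last term gives $0$. So
\[
\frac{2n}{m}=
\begin{cases}
0&\text{if $x$ takes a value $e\notin\{0,c,t\}$,}\\
1&\text{if $x$ takes a value $e\in\{0,c,t\}$,}\\
3&\text{if $x$ has a pole.}
\end{cases}
\]
Dropping the supposition on $n$, we conclude the following. In the first case $n\geq0$,
so $x'$ is regular at the place. In the second case $n>0$, so $x'-e'$ vanishes there.
In the third case $m<0$ and $n\geq 3m/2>2m$, so $x'/x^2$ vanishes there.

If an element of $M$ is regular, or vanishes, at all places above a given place of $F(x)$,
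then the same is true of its trace at that place. Therefore
$h(x)=\operatorname{Tr}_{M/F(x)}(x')/[M:F(x)]$ is a polynomial in $F[x]$ of degree less than $2$,
with $h(0)=h(c)=0$ and $h(t)=1$. There is no such polynomial.
\end{proof}

The next proof exploits the fact that $P_d$ is singular at $t=d$, while the other equations $P_c$ are not.

\begin{lemma}
\label{lemma:orthogonal}
Let $C$ be a field of constants, and let $c_1,\ldots,c_r,d\in C$ be nonzero, with
$d\notin\{c_1,\ldots,c_r\}$. Let $x_i$ be a solution of $P_{c_i}$ for each $i$. Then every solution
$z$ of $P_d$ that is algebraic over $M=C(t)\la x_1,\ldots,x_r\ra$ is algebraic over $C(t)$.
\end{lemma}

\begin{proof}
Discard each $x_i$ that is algebraic over $C(t)\la x_1,\ldots,x_{i-1}\ra$.
By Lemma \ref{lemma:minimal}, we may then assume that $x_1,x_1',\ldots,x_r,x_r'$ are
algebraically independent over $C(t)$.

Let $s=t-d$, and let $\Omega$ be the algebraic closure of a rational function field
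$C(\xi_1,\ldots,\xi_{2r})$. The Puiseux series in $s$ over $\Omega$ form an algebraically closed
field, which we equip with the derivation $d/ds$. The derivations
$\partial_j=\partial/\partial\xi_j$, acting on coefficients, commute with $d/ds$ and vanish on $C(t)$.
Since $d\notin\{0,c_i\}$, the equation $P_{c_i}$ has a power series solution
$\xi_{2i-1}+\xi_{2i}s+\cdots$. The Jacobian matrix of these $r$ series and their first
derivatives, with respect to the $\partial_j$, is the identity modulo $s$. It is therefore
invertible, and the $2r$ series are algebraically independent over $C(t)$.
So we may identify the $x_i$ with these solutions, and regard $z$ and
$y=\sqrt{z(z-d)(z-t)}$ as Puiseux series.

Put $\tau=t(t-d)=s(s+d)$, $a=1/(2(z-t))$ and $p=z'/y$. Then \eqref{eq:fuchs} reads
$(\tau p)'+\tau ap-2a^2y=0$. For $u=u_j=(\partial_jz)/y$, direct differentiation gives
\begin{gather*}
\partial_jp=u'-au,\qquad p\,\partial_ja=(a'-2a^2)u,\\
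\partial_j(-2a^2y)=\bigl(3\tau a^2+\tau'a+\tfrac14\bigr)u.
\end{gather*}
When we apply $\partial_j$ to \eqref{eq:fuchs}, all terms involving $a$ cancel, leaving
\[
(\tau u')'+u/4=0.
\]
If a nonzero solution of this linear equation has leading term $bs^\rho$, then the coefficient of
$s^{\rho-1}$ on the left is $d\rho^2b$, so $\rho=0$. Thus a solution is determined by its constant
term, and the solutions form an $\Omega$-space of dimension at most $1$.

It follows that the matrix with rows $(\partial_jz,\partial_jz')=(yu_j,(yu_j)')$ has rank at most $1$.
By the chain rule and the invertibility noted above, the same holds for the matrix of partial
derivatives of $z$ and $z'$ with respect to the transcendence basis $x_1,x_1',\ldots,x_r,x_r'$.
By the Jacobian criterion, $z$ and $z'$ are algebraically dependent over $C(t)$.
Lemma \ref{lemma:minimal} now shows that $z$ is algebraic over $C(t)$.
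\end{proof}

Let $S(x)$ be either the formula $x'=0$ or a formula $P_c(x)$ with $t,c\in\Q\la B\ra$.
A solution of $S$ is \emph{generic} over $B$ if it is not algebraic over $B$.
Generic solutions exist, because infinite definable subsets of $\U$ are uncountable.
They all have the same type over $B$, by quantifier elimination and, for $P_c$,
Lemma \ref{lemma:minimal}.

\begin{lemma}
\label{lemma:generic}
Let $g$ be a solution of $S$ that is generic over $B$.
\begin{enumerate}
\item The type $\tp(g/B)$ is not isolated.
\item A formula that isolates a type over $B$ also isolates a type over $B\cup\{g\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\chi$ isolated this type, then $S\wedge\neg\chi$ would define the set of solutions
algebraic over $B$. That set is countably infinite, so it is not definable.

(2) Let $e_1$ and $e_2$ satisfy the formula. If $g$ were algebraic over $B\cup\{e_i\}$, then
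$\tp(e_ig/B)$ would be isolated, and so would $\tp(g/B)$, contrary to (1). So $g$ is generic
over each $B\cup\{e_i\}$. Take an automorphism $\sigma$ over $B$ with $\sigma e_1=e_2$.
Both $\sigma g$ and $g$ are generic over $B\cup\{e_2\}$, and hence
$\tp(e_1,g/B)=\tp(e_2,\sigma g/B)=\tp(e_2,g/B)$.
\end{proof}

\section{Coding Graphs into Differentially Closed Fields}
\label{sec:coding}

We record a graph in a set $W$ of constants, and give $P_d$ a generic solution exactly
when $d\in W$. Nothing is approximated here, because we only need to label the resulting field.

\begin{prop}
\label{prop:coding}
For each countably infinite graph $G$ there is a countable model $K$ of \DCF\ such that:
\begin{enumerate}
\item every set that computes a copy of $G$ labels $K$;
\item if $X$ computes a copy of $K$, then $X'$ computes a copy of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a copy of $G$. We will choose algebraically independent constants $c_0,c_1,\ldots$, and put
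\begin{align*}
W=\set{c_n}{n\in\omega}&\cup\set{c_m+c_n}{m\text{ and }n\text{ are adjacent}}\\
&\cup\set{c_mc_n}{m\text{ and }n\text{ are not adjacent}}.
\end{align*}
In particular, every $c_n^2$ lies in $W$. Build a sequence $x_0=t,x_1,x_2,\ldots$ in $\U$ by
performing all of the following tasks, in an order computable from our copy of $G$.
Each task waits until the terms that it mentions have been chosen.
\begin{itemize}
\item For each $n$, append a constant $c_n$ generic over the preceding terms.
\item For each $w\in W$, append a solution $g_w$ of $P_w$ generic over the preceding terms.
\item For each formula $\phi(x_0,\ldots,x_k,z)$, check whether it is consistent with the type $q$
of the sequence so far. If it is, append a solution so that the longer sequence realizes $q^+[\phi]$.
\end{itemize}
By the Tarski--Vaught test, $K=\set{x_n}{n\in\omega}$ is a model of \DCF.

Our copy of $G$ labels $K$. Indeed, a task of the third kind comes with an index for the new type.
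For a task of the first two kinds, with new term $x$, the differential equation for $x$ rewrites any
differential polynomial as a rational function of $x$, or of $x$ and $x'$, over the
preceding terms. By genericity and Lemma \ref{lemma:minimal}, this vanishes just when all
coefficients of its numerator vanish, and the previous type decides whether they do.

Next we show that $K$ is atomic over the set $L$ consisting of $t$, the $c_n$ and the $g_w$.
If $x_n$ comes from a task of the third kind, then some formula isolates its type over
$B=\{x_0,\ldots,x_{n-1}\}$, by Lemma \ref{lemma:greedy}(1). Adjoin the later members of $L$
to $B$ one at a time. By Lemma \ref{lemma:generic}(2), the same formula isolates a type over each of
the resulting sets, hence over their union $B\cup L$. So every $x_n$ has isolated type over
$L\cup\{x_0,\ldots,x_{n-1}\}$, and $K$ is atomic over $L$.

The field $\Q\la L\ra$ is purely transcendental on $t$, the $c_n$, the $g_w$ and the $g_w'$,
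and its derivation is prescribed by $t'=1$, $c_n'=0$ and the equations $P_w$. Up to isomorphism,
it does not depend on the copy of $G$ that we used. By the uniqueness of atomic models,
neither does $K$. This proves (1).

For (2), let $C$ be the field of constants of $K$. We claim that a nonzero $d\in C$
lies in $W$ if and only if $P_d$ has a solution in $K$ that is not algebraic over $C(t)$.

Suppose that $d\in W$ but $g_d$ is algebraic over $C(t)$. Adjoining constants to $\Q(t,d)$ one at a
time, we find a differential field $F$ and a constant $b$ such that $g_d$ is algebraic over $F(b)$
but not over $F$. Then $g_d'$ is also algebraic over $F(b)$, which contradicts
Lemma \ref{lemma:minimal}. Now suppose that $d\notin W$, and let $z\in K$ satisfy $P_d$.
The type of $z$ over $L\cup\{d\}$ is isolated, so $z$ is algebraic over $L\cup\{d\}$ by
Lemma \ref{lemma:generic}(1). Thus $z$ is algebraic over some
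$C(t)\la g_{w_1},\ldots,g_{w_r}\ra$, and hence over $C(t)$ by Lemma \ref{lemma:orthogonal}.
This proves the claim.

In an $X$-computable copy of $K$, with the image of $t$ as a parameter, being algebraic over $C(t)$
is a $\Sigma^0_1(X)$ property. By the claim, $X'$ can enumerate $W$. It can therefore list, without
repetition, the set $\set{w\in W}{w^2\in W}=\set{c_n}{n\in\omega}$. For any two members of this list,
exactly one of their sum and their product appears in $W$, and this tells us whether the corresponding
vertices are adjacent. So $X'$ computes a copy of $G$.
\end{proof}

\section{Low Differentially Closed Fields}
\label{sec:low}

\begin{thm}
\label{thm:copy}
Let $K$ be a countable model of \DCF, and let $X\subseteq\omega$.
Then $X$ computes a copy of $K$ if and only if $X'$ labels $K$.
\end{thm}

Here is the idea for building the copy. Each time we guess the type of an element $x_n$ of $K$, we
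represent $x_n$ by a fresh variable, so that the guess cannot conflict with any commitment.
In the same step we give all the leftover variables an isolated type, which $K$ is certain to realize.
Several variables may end up naming the same element, and this does no harm.

\begin{proof}
Suppose first that $K$ is $X$-computable, with elements $x_0,x_1,\ldots$ in their natural order.
By Theorem \ref{thm:QE}, the statement that $(x_0,\ldots,x_n)$ realizes $p_i$ is $\Pi^0_1(X)$.
So $X'$ labels $K$, by searching for such an $i$.

Conversely, suppose that $X'$ labels $K$ by way of the enumeration $x_0,x_1,\ldots$.
We name elements of $K$ by their subscripts, so that an assignment of elements to finitely many
variables is a finite object. Then $X'$ can decide whether an assignment realizes a given
computable type: it finds an index for the type of the assignment, and equality of computable
types is a $\Pi^0_1$ property.

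\medskip
\textbf{Guesses.}
Let $n\in\omega$, let $q$ be a computable type in variables $V\subseteq\{y_0,y_1,\ldots\}$, and
let $a$ be an assignment to some of these variables. A \emph{guess} for $(n,q,a)$ is a pair
$(b,\phi)$, where $b\supseteq a$ is an assignment to all of $V$, and $\phi$ is a formula in the
variables $V\cup\{z\}$ consistent with $q$. The guess is \emph{correct} if $(b,x_n)$ realizes
$q^-[\phi]$. Being a guess is decidable, and $X'$ decides correctness.
If $a$ extends to a realization of $q$ in $K$, then a correct guess exists, by
Lemma \ref{lemma:greedy}(2).

Run the search for the least correct guess for $s$ steps, using as oracle the part of $X'$
enumerated by stage $s$. If this returns a guess, call it $\gamma_s(n,q,a)$; otherwise let
$\gamma_s(n,q,a)$ be the least guess. The function $\gamma$ is $X$-computable. Whenever $a$ extends
to a realization of $q$, the guess $\gamma_s(n,q,a)$ is eventually constant and correct.

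\medskip
\textbf{Construction.}
List all formulas in the variables $y_0,y_1,\ldots$ as $\theta_0,\theta_1,\ldots$.
At the start of stage $s$ we have a formula $\psi_s$ and a stack of \emph{levels}
$(q_0,a_0),\ldots,(q_m,a_m)$. Here $q_0\subseteq\cdots\subseteq q_m$ are computable types,
$q_m$ has variables $y_0,\ldots,y_{s-1}$ and contains $\psi_s$, and each $a_n$ is an assignment to
some of the variables of $q_n$. Every level except the top one holds a guess.
Initially $\psi_0$ is $0=0$, and the only level is $(\DCF,\emptyset)$.

At stage $s$, we \emph{act} at the least level $n$ that does not hold the guess
$(b,\phi)=\gamma_s(n,q_n,a_n)$. Give it this guess in place of any previous one, and delete all
higher levels. Let $r$ be the type $q_n^-[\phi]$, with $z$ renamed as $y_s$.
The formula $\psi_s$ is consistent with the complete type $q_n$, and $y_s$ is not free in it,
so it is consistent with $r$. Add the new top level
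\[
q_{n+1}=r^+[\psi_s]\ \text{ in the variables }y_0,\ldots,y_s,
\qquad a_{n+1}=b\cup\{y_s\mapsto x_n\}.
\]
Let $\psi_{s+1}$ be the conjunction of $\psi_s$ with those of $\theta_0,\ldots,\theta_s$
that belong to $q_{n+1}$. This ends the stage.

\medskip
\textbf{Verification.}
We show by induction on $n$ that some level $(q_n,a_n)$ is \emph{permanent}, meaning never deleted,
and that its $a_n$ extends to a realization of $q_n$ in $K$. This is clear for $n=0$.
Once the permanent level $n$ has appeared, we never act below it. We act at it at the next stage,
and afterwards exactly when $\gamma_s(n,q_n,a_n)$ changes. So we act at it a last time, and with
a correct guess. The level $n+1$ created at that stage is permanent. Its assignment $a_{n+1}$
realizes $r$, and so extends to a realization of $q_{n+1}=r^+[\psi_s]$ by
Lemma \ref{lemma:greedy}(1). This completes the induction.

Among the permanent levels, $a_{n+1}$ extends $a_n$, assigns all the variables of $q_n$ so as to
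realize $q_n$, and takes the value $x_n$. Hence $a=\bigcup_na_n$ maps $\{y_0,y_1,\ldots\}$ onto $K$
and realizes every permanent $q_n$. Each $\psi_s$ belongs to every type put on the stack from
stage $s$ onward, so $a$ satisfies every $\psi_s$. Each formula or its negation is a conjunct of some
$\psi_s$. Therefore $X$ can decide which formulas $a$ satisfies. The variables $y_i$ with
$a(y_i)\neq a(y_j)$ for all $j<i$ now form an $X$-computable copy of $K$.
\end{proof}

\begin{cor}
\label{cor:low}
If a countable model of \DCF\ has a $Y$-computable copy and $Y'\leq_TX'$, then it has an
$X$-computable copy. In particular, every low model of \DCF\ has a computable copy.
\end{cor}

\begin{proof}
The model is labeled by $Y'$, hence by $X'$.
\end{proof}

\section{Spectra of Differentially Closed Fields}
\label{sec:spectra}

A set of degrees \emph{respects first-jump equivalence} if, whenever $\bfc'=\bfd'$,
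it contains both of $\bfc$ and $\bfd$ or neither.

\begin{thm}[Marker and Miller {\cite[Theorem 5.5]{MM17}}]
\label{thm:main}
The following conditions on a set $\calS$ of Turing degrees are equivalent.
\begin{enumerate}
\item $\calS=\spec{K}$ for some countable model $K$ of \DCF.
\item $\calS=\set{\bfd}{\bfd'\in\spec{G}}$ for some countable, automorphically nontrivial graph $G$.
\item $\calS$ respects first-jump equivalence and is the spectrum of some countable,
automorphically nontrivial graph.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:general}(1), the spectrum of each structure below is the set of degrees
that compute a copy of it.

$(2)\Rightarrow(1)$. Let $K$ be the model given for $G$ by Proposition \ref{prop:coding}.
If $X$ computes a copy of $K$, then $X'$ computes a copy of $G$. If $X'$ computes a copy of $G$,
then $X'$ labels $K$, so $X$ computes a copy of $K$ by Theorem \ref{thm:copy}.

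$(1)\Rightarrow(2)$. Expand $K$ to a structure $K^*$ by adding, for each $i$, a relation that holds of
the realizations of $p_i$. Any copy of $K^*$ labels $K$, by a search through these relations.
Conversely, if $X'$ labels $K$, then it computes a copy of $K^*$, since it can remove repetitions from
the enumeration and decide equality of computable types. So Theorem \ref{thm:copy} gives
$\spec{K}=\set{\bfd}{\bfd'\in\spec{K^*}}$, and Theorem \ref{thm:general}(2) replaces $K^*$ by a graph.

$(1)\Rightarrow(3)$. Apply Corollary \ref{cor:low} and Theorem \ref{thm:general}(2).

$(3)\Rightarrow(2)$. This step does not involve differential fields, and we argue as in \cite{MM17}.
Parts (3) and (2) of Theorem \ref{thm:general} give an automorphically nontrivial graph $G$ with
$\spec{G}=\set{\bfc'}{\bfc\in\calS}$. Then $\bfd'\in\spec{G}$ just when $\bfd$ has the same jump as
some member of $\calS$, that is, just when $\bfd\in\calS$.
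\end{proof}

\begin{cor}[\cite{MM17}]
A degree $\bfd$ lies in the spectrum of some countable model of \DCF\ with no computable copy
if and only if $\bfd$ is not low.
\end{cor}

\begin{proof}
Corollary \ref{cor:low} handles low degrees. If $\bfd'>\bfz'$, fix $A\in\bfd'$, and let $G$ be the
disjoint union of one cycle of length $2n+3$ for each $n\in A$ and one of length $2n+4$ for each
$n\notin A$. The spectrum of $G$ consists of the degrees $\geq\bfd'$. Theorem \ref{thm:main}
then gives a model whose spectrum contains $\bfd$ but not $\bfz$.
\end{proof}

\end{document}
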